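\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Neutrino Phases and Mass Scale from the CKM Matrix:\\[2mm]
Exact Solution and a Missed Up-Type Branch}

\vspace{1cm}{\bf Abstract}
\end{center}

Haba and Yamada proposed that the neutrino Dirac Yukawa coupling of the Type-I seesaw model obeys $Y_D\propto{\rm diag}(y_d,y_s,y_b)V_{CKM}^T$ or $Y_D\propto{\rm diag}(y_u,y_c,y_t)V_{CKM}^*$. From a random scan they concluded that only the first relation can hold. We solve both relations in closed form and show that this conclusion is incorrect. The up-type relation has an explicit solution with every input within $2\sigma$, both for the data they used and for present data. It has $\sin^2\theta_{23}\simeq0.55$, $\delta_{CP}\simeq1.15\pi$, $\alpha_2\simeq1.0\pi$, $\alpha_3\simeq1.2\pi$ and $m_1\simeq6.4$~meV. We prove that both relations exclude the inverted hierarchy for every value of the lightest mass, and that $m_{ee}>0.7$~meV for the down-type relation while $m_{ee}<0.02$~meV for the up-type one. The latter also requires $y_uy_t|V_{td}V_{ts}V_{tb}|/(y_c^2|V_{ud}V_{us}V_{ub}|)>0.317$, which selects a high scale. When present quark errors are combined in quadrature, this ratio is about $3\sigma$ higher in our solution than its Standard Model value at $10^{18}$~GeV.

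\newpage

Large lepton mixing need not conflict with a quark-like neutrino Yukawa coupling. In the Type-I seesaw mechanism~\cite{seesaw}, the heavy Majorana masses can compensate the hierarchy of that coupling and turn small angles into large ones. It therefore makes sense to ask whether the PMNS matrix can be produced by the CKM matrix $V\equiv V_{CKM}$ itself.

We work with the Standard Model (SM) plus three right-handed neutrinos,
\begin{align}
-{\cal L}\supset (Y_D)_{ij}\,\bar\ell_L^i\,i\sigma_2H^*\nu_R^j+\tfrac12(M_N)_{ij}\,\nu_R^i\nu_R^j+{\rm H.c.},
\end{align}
with $M_N$ and the charged lepton masses diagonal. The complex conjugate of the light neutrino mass matrix is
\begin{align}
M\equiv m_\nu^*=-\frac{v^2}{2}\,Y_DM_N^{-1}Y_D^T=U\,{\rm diag}(m_1,m_2,m_3)\,U^T .
\end{align}
Here $U$ is the PMNS matrix in the standard parametrization, including the factor ${\rm diag}(1,e^{i\alpha_2/2},e^{i\alpha_3/2})$ on the right. We write $m_{ee}=|M_{11}|$.

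The hypothesis of Haba and Yamada~\cite{HY} is that, at some scale $\mu$,
\begin{align}
Y_D=z\,\Phi\,D\,W\,\Psi,\qquad
(D,W)=\begin{cases}
\big({\rm diag}(y_d,y_s,y_b),\ V^T\big)&\text{(down type)},\\[1mm]
\big({\rm diag}(y_u,y_c,y_t),\ V^*\big)&\text{(up type)},
\end{cases}
\label{hyp}
\end{align}
where $z$ is a free constant and $\Phi,\Psi$ are free diagonal phase matrices. Equivalently,
\begin{align}
M=\Phi\,DW\,{\rm diag}(x_1,x_2,x_3)\,W^TD\,\Phi
\label{rel}
\end{align}
with arbitrary nonzero complex $x_k\propto1/M_{N_k}$. As in Ref.~\cite{HY}, we neglect flavor-dependent running in the lepton sector. We also keep the labels used there:

\medskip
\noindent(A) down type, normal hierarchy;\qquad (B) down type, inverted hierarchy;

\noindent(C) up type, normal hierarchy;\qquad\quad\ \,(D) up type, inverted hierarchy.
\medskip

Ref.~\cite{HY} took the inputs from their $2\sigma$ ranges and, for each choice, tried $1.6\times10^{10}$ random values of the three CP phases and the lightest mass. Solutions appeared only in Case (A), and the other cases were reported to be inconsistent with the data. We know of no later reexamination of this claim. Related qualitative facts are older. Hierarchical Dirac masses are known to favor the normal hierarchy~\cite{ABR}, and the mixing of the right-handed neutrinos is enhanced where entries such as $M_{11}$ and $M_{12}$ are small~\cite{AFS}.

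In this paper we replace the scan by the general solution of Eq.~(\ref{rel}). From it we prove that Cases (B) and (D) are impossible, construct a solution in Case (C), and derive conditions that every solution of Case (C) obeys. No numerical search enters, and our numbers follow from the displayed formulas by direct arithmetic.

We first fix the inputs. Tables~\ref{tq} and~\ref{tl} list the data of Ref.~\cite{HY}, the present quark data~\cite{AHS} and the present oscillation data~\cite{Bari}. The quark data of Ref.~\cite{AHS} are quoted at $M_Z$. To transport them we use the one-loop, top-dominated scaling law~\cite{scaling}: $y_u/y_c$, $y_d/y_s$, $\theta_{12}^{ckm}$ and $\delta_{km}$ are constant, while
\begin{align}
y_t/y_c,\ \ y_s/y_b,\ \ \theta_{13}^{ckm},\ \ \theta_{23}^{ckm}\ \propto\ \chi(\mu),\qquad \chi(M_Z)=1.
\label{chi}
\end{align}
The three-loop values of $\theta_{23}^{ckm}$ in Table~1 of Ref.~\cite{HY} give $\chi(10^4\,{\rm GeV})=1.036$ and $\chi(10^{18}\,{\rm GeV})=1.138$. That table obeys Eq.~(\ref{chi}) to about $0.2\%$.

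Write $D={\rm diag}(y_1,y_2,y_3)$, $\epsilon=y_1/y_2$, $\eta=y_2/y_3$ and $s_{ij}^q=\sin\theta_{ij}^{ckm}$. Our general bounds hold throughout the region
\begin{align}
&s_{12}^q\in[0.223,0.227],\quad s_{23}^q\in[0.041,0.050],\quad s_{13}^q/s_{23}^q\in[0.078,0.100],\nonumber\\
&\delta_{km}\in[1.08,1.20],\nonumber\\
&\text{up type:}\quad 10^3\epsilon\in[1.7,2.2],\quad 10^3\eta\in[3.0,3.8],\nonumber\\
&\text{down type:}\quad \epsilon\in[0.044,0.057],\quad \eta\le0.023,\quad s_{23}^q/\eta\in[2.0,2.5].
\label{box}
\end{align}
It contains the $2\sigma$ ranges of both quark data sets for $10^4\,{\rm GeV}\le\mu\le10^{18}\,{\rm GeV}$. In this region $0.196<|V_{td}|/s_{23}^q<0.213$ and $0.97<|V_{ts}|/s_{23}^q<1$. We take $V$ in the standard parametrization, so that $W_{11},W_{33}>0$ and $\det W=1$.

\begin{table}[t]
\centering
\caption{Quark inputs with $1\sigma$ errors, and their values in the Case (C) solution constructed below. The solution is moved to $M_Z$ with Eq.~(\ref{chi}). Only Yukawa ratios enter the solution, so the overall normalization is chosen separately in the two comparisons.}
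\label{tq}
\medskip
\begin{tabular}{|c|cc|cc|}\hline
&\multicolumn{2}{c|}{$\mu=10^{18}$ GeV}&\multicolumn{2}{c|}{$\mu=M_Z$}\\
&Ref.~\cite{HY}&solution&Ref.~\cite{AHS}&solution\\ \hline
$10^6\,y_u$&2.53(13)&2.686&7.04(15)&7.256\\
$10^3\,y_c$&1.301(13)&1.285&3.56(6)&3.472\\
$y_t$&0.398(12)&0.409&0.967(4)&0.972\\
$\theta_{12}^{ckm}$&0.22707(30)&0.22705&0.2270(8)&0.2270\\
$10^3\,\theta_{13}^{ckm}$&4.22(17)&4.080&3.70(8)&3.585\\
$10^2\,\theta_{23}^{ckm}$&4.758(76)&4.842&4.194(41)&4.255\\
$\delta_{km}$&1.143(25)&1.170&1.139(23)&1.170\\ \hline
\end{tabular}
\end{table}

\begin{table}[t]
\centering
\small
\caption{Oscillation parameters for the normal hierarchy, and their values in the Case (C) solution. Mass-squared differences are in meV$^2$.}
\label{tl}
\medskip
\begin{tabular}{|c|ccc|c|}\hline
&Ref.~\cite{HY}, $2\sigma$&Ref.~\cite{Bari}, $2\sigma$&Ref.~\cite{Bari}, $3\sigma$&solution\\ \hline
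$\sin^2\theta_{12}$&0.281--0.333&0.2940--0.3160&0.2888--0.3217&0.311\\
$10^2\sin^2\theta_{13}$&1.88--2.32&2.106--2.328&2.049--2.384&2.16\\
$\sin^2\theta_{23}$&0.43--0.59&0.4557--0.5594&0.4439--0.5735&0.548\\
$\Delta m_{21}^2$&71.7--78.9&73.12--76.09&72.39--76.81&74.8\\
$\Delta m_{31}^2$&&2483--2538&2469--2555&2504\\
$\Delta m_{32}^2$&2350--2550&2408--2463&2394--2480&2429\\
$\delta_{CP}/\pi$&&0.920--1.647&0.790--1.951&1.15\\ \hline
\end{tabular}
\end{table}

Three steps reduce Eq.~(\ref{rel}) to a set of sum rules.

\bigskip\noindent
(I) We factorize $DW=QT$, with $Q$ unitary and $T$ lower triangular with positive diagonal. Triangular forms are a known tool for hierarchical seesaw matrices~\cite{tri}. Since $Q=DWT^{-1}=D^{-1}WT^\dagger$, the first column of $Q$ is proportional to $(W_{i1}/y_i)$ and the third to $(y_iW_{i3})$. Hence $Q_{11}=\cos\vartheta_1$ and $Q_{33}=\cos\vartheta_3$, with
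\begin{align}
\tan\vartheta_1\le\epsilon\,\frac{\sqrt{1-W_{11}^2}}{W_{11}},\qquad
\tan\vartheta_3\le\eta\,\frac{\sqrt{1-W_{33}^2}}{W_{33}},\qquad
|Q_{13}|,|Q_{31}|<0.012\,\epsilon\eta .
\end{align}
Also $\det Q=1$, so $Q_{22}^*=Q_{11}Q_{33}-Q_{13}Q_{31}$. The squared distance of the $i$th column of $Q$ from the $i$th unit vector is $2-2\,{\rm Re}\,Q_{ii}$. Each of the three distances is therefore smaller than
\begin{align}
\vartheta=6\times10^{-4}\ \ \text{(up type)},\qquad \vartheta=0.014\ \ \text{(down type)}.
\end{align}
Eq.~(\ref{rel}) now reads
\begin{align}
N\equiv Q^\dagger\Phi^*M\,\Phi^*Q^*=T\,{\rm diag}(x_k)\,T^T=\tilde U\,{\rm diag}(m_k)\,\tilde U^T,\qquad \tilde U=Q^\dagger\Phi^*U .
\label{N}
\end{align}
Thus $N$ has exactly the physical masses, and every entry of $\tilde U$ lies within $\vartheta$ of the corresponding entry of $\Phi^*U$. For the up type, passing from $U$ to $\tilde U$ changes $\sin^2\theta_{13}$, $\sin^2\theta_{12}$, $\sin^2\theta_{23}$ and the Dirac phase by less than $0.0002$, $0.0008$, $0.0012$ and $0.02$, respectively.

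\bigskip\noindent
(II) Let $G=W^\dagger D^2W=T^\dagger T$. The entries of $T$ are given exactly by
\begin{align}
T_{3k}=\frac{G_{3k}}{\sqrt{G_{33}}},\quad
T_{11}=\frac1{\sqrt{(G^{-1})_{11}}},\quad
T_{22}=\frac{y_1y_2y_3}{T_{11}T_{33}},\quad
T_{21}=-T_{22}\frac{(G^{-1})_{21}}{(G^{-1})_{11}} .
\end{align}
We define
\begin{align}
p=\frac{T_{11}}{T_{21}},\qquad w=\frac{T_{31}}{T_{21}},\qquad r=\frac{T_{32}}{T_{22}},\qquad
\rho=\frac wr,\qquad \kappa=\left|\frac{pw}{1-\rho}\right| .
\label{def}
\end{align}
To evaluate these, use the unitarity of $W$ to write, for $k=1,2$,
\begin{align}
G_{3k}&=(y_3^2-y_2^2)W_{33}W_{3k}+(y_1^2-y_2^2)W_{13}^*W_{1k},\nonumber\\
(G^{-1})_{21}&=(y_1^{-2}-y_2^{-2})W_{12}^*W_{11}+(y_3^{-2}-y_2^{-2})W_{32}^*W_{31}.
\end{align}
Keep only the $y_3^2$ terms of $G$ and the $y_1^{-2}$ terms of $G^{-1}$. The relative errors are at most $\vartheta^2$ in $T_{ii}$, $1.1\epsilon^2$ in $T_{21}$, and $\big(1.01+|W_{13}W_{1k}|/|W_{33}W_{3k}|\big)\eta^2$ in $T_{3k}$. One finds
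\begin{align}
&p\simeq-\frac{\epsilon W_{33}}{W_{11}W_{12}^*},\qquad
w\simeq-\frac{W_{31}W_{33}}{\eta W_{12}^*},\qquad
r\simeq\frac{W_{32}W_{33}}{\eta W_{11}},\nonumber\\
&1-\rho\simeq-\frac{W_{13}^*W_{33}}{W_{12}^*W_{32}},\qquad
\kappa\simeq\frac{y_1y_3}{y_2^2}\left|\frac{W_{31}W_{32}W_{33}}{W_{11}W_{12}W_{13}}\right| .
\label{approx}
\end{align}
For the up type these are accurate to $2\times10^{-4}$. For the down type, $p$, $w$, $r$ and $1-\rho$ are accurate to $0.6\%$. Including these errors, the region (\ref{box}) gives
\begin{align}
\text{up:}&\quad |p|<0.0102,\quad 9.29<|w|<16,\quad |r|>10,\quad \Big|\frac p{1-\rho}\Big|<0.029,\nonumber\\
\text{down:}&\quad 0.197<|p|<0.264,\quad |w|<1.13,\quad |r|>2.04,\quad \Big|\frac p{1-\rho}\Big|<0.302 .
\label{ranges}
\end{align}

\bigskip\noindent
(III) Eq.~(\ref{N}) says that $N$ is a linear combination of $aa^T$ for the three vectors $a=(p,1,w)^T$, $(0,1,r)^T$ and $(0,0,1)^T$. A symmetric matrix has this form if and only if
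\begin{align}
N_{11}=pN_{12},\qquad N_{13}=wN_{12},\qquad N_{22}-\frac{N_{23}}r=\frac{1-\rho}p\,N_{12}.
\label{lin}
\end{align}
Indeed, these three independent equations hold for each $aa^T$, and both spaces have dimension three. Since $x_1\ne0$, no entry of the first row vanishes. Put
\begin{align}
\zeta=N_{12}/N_{13},\qquad F=N_{22}-\rho\,\zeta N_{23}.
\end{align}
Then Eq.~(\ref{lin}) implies
\begin{align}
|\zeta|=1/|w|,\qquad |N_{13}|=\kappa|F|,\qquad N_{11}F=(1-\rho)N_{12}^2 .
\label{inv}
\end{align}
These sum rules are exact, and they are invariant under $N\to PNP$ for diagonal unitary $P$.

They are also sufficient. Let $N$ be a nonsingular symmetric matrix obeying Eq.~(\ref{inv}). Then $|N_{11}|=|pN_{12}|$ and $|N_{13}|=|wN_{12}|$, so a rephasing enforces the first two equations of (\ref{lin}). The last sum rule then gives the third. Hence $QNQ^T=DW\,{\rm diag}(x_k)W^TD$ with all $x_k\neq0$. Choosing $\Phi$ to bring the mixing matrix to standard form, we recover Eq.~(\ref{rel}).

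\bigskip
The sum rules can be solved completely, as follows. From here on, $s_{ij}$, $c_{ij}$, $t_{ij}$ denote the sines, cosines and tangents of the angles $\tilde\theta_{ij}$ of $\tilde U$, and $\delta$ denotes its Dirac phase.

\bigskip\noindent
(i) By a rephasing we can write
\begin{align}
N=O\begin{pmatrix}S_{11}&S_{12}&0\\S_{12}&S_{22}&0\\0&0&\lambda_3\end{pmatrix}O^T,\qquad
O=\begin{pmatrix}c_{13}&0&s_{13}\\-s_{23}s_{13}&c_{23}&s_{23}c_{13}\\-c_{23}s_{13}&-s_{23}&c_{23}c_{13}\end{pmatrix},
\label{O}
\end{align}
with $E\equiv N_{13}>0$. The $2\times2$ block is
\begin{align}
S=\begin{pmatrix}c_{12}e^{i\delta}&s_{12}e^{i\delta}\\-s_{12}&c_{12}\end{pmatrix}
\begin{pmatrix}\lambda_1&0\\0&\lambda_2\end{pmatrix}
\begin{pmatrix}c_{12}e^{i\delta}&s_{12}e^{i\delta}\\-s_{12}&c_{12}\end{pmatrix}^T .
\label{S}
\end{align}
Here $|\lambda_k|=m_k$, and the Majorana phases of $\tilde U$ are $\arg(\lambda_2/\lambda_1)$ and $\arg(\lambda_3/\lambda_1)$.

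\bigskip\noindent
(ii) The general solution of Eq.~(\ref{inv}) contains two free angles $\omega_1,\omega_2$:
\begin{align}
\zeta=\frac{e^{i\omega_1}}{|w|},\qquad F=\frac{E\,e^{i\omega_2}}\kappa,\qquad N_{11}=\frac{(1-\rho)\zeta^2E^2}F .
\label{sol1}
\end{align}
Let $A=s_{23}-c_{23}\zeta$ and $B=c_{23}+s_{23}\zeta$, so that $|A|^2+|B|^2=1+|\zeta|^2$. The first row and the $(2,3)$ and $(2,2)$ entries of $NO=O(S\oplus\lambda_3)$ give
\begin{align}
&\lambda_3=N_{11}+\frac{EB}{t_{13}},\qquad S_{11}=N_{11}-t_{13}EB,\qquad S_{12}=-\frac{EA}{c_{13}},\nonumber\\
&N_{23}=\frac{s_{23}(\lambda_3-F)-t_{13}\zeta E}{c_{23}+s_{23}\rho\zeta},\qquad
S_{22}=F+(\rho\zeta-t_{23})N_{23}+t_{23}s_{13}S_{12}.
\label{sol2}
\end{align}
The denominator is nonzero for $t_{23}<2$, because $|\rho\zeta|=1/|r|<1/2$.

For fixed $O$ and $\rho\zeta$, Eq.~(\ref{sol2}) is a left inverse of the linear map $(S_{11},S_{12},S_{22},\lambda_3)\mapsto(N_{11},N_{12},N_{13},F)$ of $\mathbb C^4$. It is therefore the inverse. So every choice of $(E,\tilde\theta_{13},\tilde\theta_{23},\omega_1,\omega_2)$ with $\det N\ne0$ yields an exact solution of Eq.~(\ref{rel}), and every solution with realistic angles arises in this way.

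\bigskip\noindent
(iii) The remaining observables are read off from $SS^\dagger$ and Eq.~(\ref{S}):
\begin{align}
&\Delta m_{21}^2\cos2\tilde\theta_{12}=|S_{22}|^2-|S_{11}|^2,\qquad
\Delta m_{21}^2\,s_{12}c_{12}\,e^{i\delta}=S_{11}S_{12}^*+S_{12}S_{22}^*,\label{obs1}\\
&\lambda_1=S_{11}e^{-2i\delta}-t_{12}S_{12}e^{-i\delta},\qquad
\lambda_2=S_{11}e^{-2i\delta}+S_{12}e^{-i\delta}/t_{12}.\label{obs2}
\end{align}

\bigskip
We now state and prove the results. Unless otherwise noted, bounds for the normal hierarchy assume the region (\ref{box}) and the $3\sigma$ ranges of the angles and mass differences in Table~\ref{tl}. We write $N_i$ and $M_i$ for the $i$th rows of $N$ and $M$.

\begin{itemize}

\item {\bf Cases (B) and (D) have no solution, for any $m_3\ge0$.}

By Eq.~(\ref{lin}), $N_1=N_{12}\,(p,1,w)$. The last equation of (\ref{lin}), the Cauchy--Schwarz inequality and Eq.~(\ref{ranges}) give, for both types,
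\begin{align}
\|N_1\|\le\Big|\frac p{1-\rho}\Big|\sqrt{1+|p|^2+|w|^2}\,\sqrt{1+|r|^{-2}}\;\|N_2\|<0.52\,\|N_2\| .
\label{row}
\end{align}
In the inverted hierarchy the largest mass is $m_2$, so $\|N_2\|\le m_2$. Also $m_1^2>0.96\,m_2^2$. Hence
\begin{align}
\|N_1\|\ge\|M_1\|-\vartheta m_2\ge\Big(\sqrt{0.96\,(1-|U_{e3}|^2)}-0.014\Big)m_2>0.95\,m_2,
\end{align}
which contradicts Eq.~(\ref{row}).

If $U_{e3}$ is replaced by $U_{\mu3}$ or $U_{\tau3}$, whose squared moduli are below $0.6$, the lower bound is still $0.60\,m_2$. So the exclusion holds for all six ways of assigning the rows of $DW$ to $e,\mu,\tau$.

\item {\bf Case (C) has a solution.}

At $\mu=10^{18}$~GeV take
\begin{align}
&s_{12}^q=0.2251,\quad s_{23}^q=0.0484,\quad s_{13}^q=0.00408,\quad \delta_{km}=1.17,\nonumber\\
&\epsilon=2.09\times10^{-3},\quad \eta=3.14\times10^{-3}.
\end{align}
Then $V_{ud}=0.974328$, $V_{us}=0.225098$, $V_{tb}=0.998820$, $10^3V_{td}=9.3457-3.6560i$ and $10^3V_{ts}=-47.5158-0.8446i$. Eq.~(\ref{approx}) with $W=V^*$ gives
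\begin{align}
|p|=0.0095183,\quad |w|=14.1814,\quad \rho=0.84516+0.34806i,\quad \kappa=0.35433 .
\end{align}
In step (ii) choose
\begin{align}
E=10.83~{\rm meV},\quad s_{13}=0.147,\quad s_{23}=0.74,\quad \omega_1=70^\circ,\quad \omega_2=-1.2^\circ .
\end{align}
This defines an exact solution, and it remains only to evaluate it. With masses in meV, Eqs.~(\ref{sol1},\ref{sol2}) give
\begin{align}
\zeta&=0.024118+0.066263i,&\rho\zeta&=-0.002680+0.064397i,\nonumber\\
A&=0.72378-0.04457i,&B&=0.69045+0.04903i,\nonumber\\
F&=30.558-0.640i,&N_{11}&=0.0019+0.0070i,\nonumber\\
\lambda_3&=50.317+3.580i,&N_{23}&=21.954+2.938i,\nonumber\\
S_{11}&=-1.1094-0.0719i,&S_{12}&=-7.9246+0.4880i,\nonumber\\
S_{22}&=4.875-2.388i.
\end{align}
Eqs.~(\ref{obs1},\ref{obs2}) then give
\begin{align}
&\Delta m_{21}^2\cos2\tilde\theta_{12}=28.23,\qquad \Delta m_{21}^2s_{12}c_{12}e^{i\delta}=-31.04-15.43i,\nonumber\\
&\lambda_1=-5.353+3.508i,\qquad \lambda_2=9.501-5.054i .
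\end{align}
These values produce the last column of Table~\ref{tl}.

The error of Eq.~(\ref{approx}) moves $S_{22}$ by less than $0.015$~meV. Together with the difference between $\tilde U$ and $U$, this leaves uncertainties below $0.003$ in $\sin^2\theta_{12}$, $0.0002$ in $\sin^2\theta_{13}$, $0.0012$ in $\sin^2\theta_{23}$, $0.01\pi$ in $\delta_{CP}$, and $0.5$~meV$^2$ in the mass-squared differences. All are smaller than the distances to the edges of the $2\sigma$ ranges.

Every quantity in Tables~\ref{tq} and~\ref{tl} thus lies inside the $2\sigma$ range of both data sets. Relative to the data of Ref.~\cite{HY}, no deviation exceeds $1.3\sigma$, and that comparison does not use Eq.~(\ref{chi}).

The other properties of this solution are
\begin{align}
&(m_1,m_2,m_3)\simeq(6.4,\ 10.8,\ 50.4)~{\rm meV},\qquad \alpha_2\simeq1.0\pi,\qquad \alpha_3\simeq1.2\pi,\nonumber\\
&m_{ee}\simeq0.007~{\rm meV},\qquad |M_{N_1}|:|M_{N_2}|:|M_{N_3}|\simeq1:21:2.4\times10^4 .
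\end{align}
The last ratio follows from $|x_1|T_{11}^2=|N_{11}|$, $|x_2|T_{22}^2=|N_{22}-N_{12}^2/N_{11}|$ and $|x_1x_2x_3|(\det D)^2=m_1m_2m_3$.

\item {\bf In Case (C), $1.7~{\rm meV}<m_1<7.4~{\rm meV}$ and $m_{ee}<0.02$~meV.}

By step (I), $t_{13}\in[0.144,0.157]$, $s_{23}^2\in[0.442,0.575]$ and $s_{12}^2\in[0.288,0.323]$. Eq.~(\ref{ranges}) gives $|\zeta|<0.108$, and therefore
\begin{align}
|A|<0.829,\qquad 0.570<|B|<0.819,\qquad |N_{11}|=|p\zeta|E<0.0011E .
\label{AB}
\end{align}
Since $E|B|=t_{13}|\lambda_3-N_{11}|$, we obtain $|N_{11}|<3.1\times10^{-4}m_3$ and $|S_{11}|<0.025\,m_3$. Eq.~(\ref{S}) gives $|S_{11}|=|c_{12}^2\lambda_1+s_{12}^2\lambda_2|$, so
\begin{align}
|c_{12}^2m_1-s_{12}^2m_2|<0.025\,m_3 .
\end{align}
Both functions $c_{12}^2m_1-s_{12}^2m_2\pm0.025\,m_3$ increase with $m_1$. For all allowed inputs, the one with the plus sign is negative at $m_1=1.7$~meV, and the one with the minus sign is positive at $m_1=7.4$~meV. This proves the range of $m_1$.

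It follows that $m_3<51.1$~meV, $|N_{11}|<0.016$~meV and $|N_{12}|<1.53$~meV. Since $m_{ee}=|(QNQ^T)_{11}|$,
\begin{align}
m_{ee}\le|N_{11}|+2\vartheta|N_{12}|+(2|Q_{13}|+\vartheta^2)\,m_3<0.02~{\rm meV}.
\end{align}

\item {\bf In Case (C), the quark and lepton parameters satisfy}
\begin{align}
\kappa\,\big(s_{23}\cot2\tilde\theta_{13}+0.41\,c_{23}+0.16\big)>0.956,
\qquad\text{and hence}\qquad \kappa>0.317 .
\label{kbound}
\end{align}

Put $R=c_{13}^2\lambda_3+s_{13}^2S_{11}=N_{11}+2EB\cot2\tilde\theta_{13}$ and $F_1=N_{22}-\zeta N_{23}$. Expanding Eq.~(\ref{O}) gives
\begin{align}
F_1&=s_{23}AR+c_{23}BS_{22}+t_{13}EA\,(s_{23}B+c_{23}A),\label{F1}\\
N_{23}&=s_{23}c_{23}(R-S_{22})+(c_{23}^2-s_{23}^2)\,t_{13}EA .\label{N23}
\end{align}
Eq.~(\ref{obs1}) gives $|S_{22}|<5.86$~meV, while $E|B|>7.15$~meV. Thus $|S_{22}|<0.82\,E|B|$, and Eqs.~(\ref{AB},\ref{N23}) give $|N_{23}|<3.15E$.

Now $F-F_1=(1-\rho)\zeta N_{23}$ and $|(1-\rho)\zeta|=|p|/\kappa$. From $E=\kappa|F|$ we get
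\begin{align}
\kappa|F_1|\ge E-|p||N_{23}|>0.9678\,E .
\label{low}
\end{align}
On the other hand, Eqs.~(\ref{AB},\ref{F1}) give
\begin{align}
|F_1|/E<2s_{23}\cot2\tilde\theta_{13}\,|A||B|+0.82\,c_{23}|B|^2+0.132 .
\end{align}
The quadratic form in $(|A|,|B|)$ has largest eigenvalue
\begin{align}
0.41c_{23}+\sqrt{s_{23}^2\cot^22\tilde\theta_{13}+(0.41c_{23})^2}<s_{23}\cot2\tilde\theta_{13}+0.41c_{23}+0.023,
\end{align}
and $|A|^2+|B|^2<1.0117$. Combining these with Eq.~(\ref{low}) proves the first inequality of (\ref{kbound}). Its bracket is largest at $s_{23}^2=0.575$ and $t_{13}=0.144$, where it is below $3.01$. This proves the second.

For the angles of the solution above, Eq.~(\ref{kbound}) reads $\kappa>0.333$, which is only $6\%$ below the realized value.

\item {\bf In Case (C), a small $\kappa$ forces $\cos\delta<0$.} Precisely, let $\theta_{23}$ lie in its $3\sigma$ range, and fix the other parameters at the best fit of Ref.~\cite{Bari}: $\sin^2\theta_{12}=0.3047$, $\sin^2\theta_{13}=0.02218$, $\Delta m_{21}^2=74.65$~meV$^2$, $\Delta m_{31}^2=2509$~meV$^2$. Then $\kappa\le0.37$ implies $\cos\delta<0$.

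Let $\xi=\arg(S_{11}S_{12}^*)$. Eliminating $S_{22}$ from Eq.~(\ref{obs1}) gives the exact relation
\begin{align}
\cos(\delta-\xi)=\frac{\Delta m_{21}^2s_{12}^2c_{12}^2-|S_{12}|^2\cos2\tilde\theta_{12}}{|S_{11}||S_{12}|\sin2\tilde\theta_{12}} .
\label{cos}
\end{align}
By Eqs.~(\ref{ranges},\ref{kbound}), $|\zeta|=|p|/(\kappa|1-\rho|)<0.092$. Hence
\begin{align}
|\xi|\le\arcsin(|\zeta|t_{23})+\arcsin(|\zeta|/t_{23})+\arcsin\frac{|N_{11}|}{t_{13}E|B|}<11.5^\circ .
\end{align}
For the stated inputs we have $0.1499<t_{13}<0.1514$, $s_{12}^2<0.3055$ and $|B|<0.809$. In meV we have $|S_{11}|<1.18$, $|S_{22}|<5.54$ and $E|B|>7.50$.

Suppose that $\cos\delta\ge0$. Then $\cos(\delta-\xi)>-0.2$, and Eq.~(\ref{cos}) gives $|S_{12}|<6.67$~meV. It follows that $|A/B|<0.88$, and so $|A|<0.664$ and $|AB|<0.5002$. Since $|A/B|\ge\tan(\tilde\theta_{23}-\arctan|\zeta|)$, we also get $s_{23}<0.727$.

The two largest terms of $F_1/E$ are $f=2s_{23}\cot2\tilde\theta_{13}\,AB$ and $g=c_{23}BS_{22}/E$. They obey $|f|<2.372$ and $|g|<0.362$, and the remaining terms total less than $0.102$ in modulus. The product $fg^*$ is a positive multiple of $-S_{12}S_{22}^*$. For $\cos\delta\ge0$, Eq.~(\ref{obs1}) gives $-{\rm Re}(S_{12}S_{22}^*)\le|S_{11}S_{12}|$. Therefore
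\begin{align}
|f+g|\le\sqrt{|f|^2+|g|^2}+c_{23}|B||S_{11}|/E<2.400+0.077 .
\end{align}
So $|F_1|<2.58E$, and Eq.~(\ref{low}) gives $\kappa>0.37$, as claimed.

\item {\bf In Case (A), $m_{ee}>0.7$~meV.}

Eq.~(\ref{ranges}) gives $|N_{11}|=|p|\,\|N_1\|/\sqrt{1+|p|^2+|w|^2}>0.129\,\|N_1\|$. Hence
\begin{align}
m_{ee}\ge(1-\vartheta^2)|N_{11}|-2\vartheta\|N_1\|-\vartheta^2m_3>0.1\,\|N_1\|-2\times10^{-4}m_3 .
\end{align}
From $\|M_1\|^2=\sum_k|U_{ek}|^2m_k^2$ we have $\|M_1\|>8.4$~meV and $m_3<7\|M_1\|$. Then $\|N_1\|\ge\|M_1\|-\vartheta m_3>0.9\,\|M_1\|$, and the bound follows.

\end{itemize}

Several remarks on these results are in order.

\begin{itemize}

\item A rough estimate, on which nothing above depends, shows why the scan missed Case (C). There $M_{11}$ must cancel down to about $0.007$~meV. The $2\sigma$ cuts on $\theta_{12}^{ckm}$ and $\delta_{km}$ then fix its modulus to about $0.5\%$ and its phase to about $0.1$. This is a patch of order $10^{-8}$~meV$^2$ in the complex plane, whereas the trial values spread over several hundred meV$^2$. The condition $|M_{12}|\lesssim1$~meV costs about two more orders of magnitude. The acceptance is thus about $10^{-12}$ or less, too small for $1.6\times10^{10}$ trials.

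\item The two types depend on the scale in different ways. For the down type, $p$, $w$ and $r$ in Eq.~(\ref{approx}) are essentially unchanged under Eq.~(\ref{chi}). This explains the scale independence seen numerically in Ref.~\cite{HY}. For the up type,
\begin{align}
\kappa\simeq\frac{y_uy_t}{y_c^2}\left|\frac{V_{td}V_{ts}V_{tb}}{V_{ud}V_{us}V_{ub}}\right|\simeq0.234\,\chi(\mu)^2
\end{align}
at the central values of Ref.~\cite{AHS}. If every input is moved by $2\sigma$, the coefficient stays below $0.292$. By Eq.~(\ref{kbound}), Case (C) is then impossible for $\mu\le10^4$~GeV, although it is realized at $10^{18}$~GeV.

\item Case (C) passes the test of Ref.~\cite{HY}, in which each input is compared separately with its $2\sigma$ range. It is not a central fit, because the shifts in Table~\ref{tq} act together to raise $\kappa$. Adding errors in quadrature and ignoring correlations, $\kappa(10^{18}\,{\rm GeV})$ is $0.293\pm0.024$ for the data of Ref.~\cite{HY} and $0.303\pm0.015$ for present data. Our value $0.354$ is about $3\sigma$ above the latter. We have not performed a global fit. Better values of $m_u$, $m_c$, $|V_{ub}|$ and $|V_{cb}|$ can decide the case through Eq.~(\ref{kbound}).

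\item Case (C) lies close to the two-zero texture $M_{11}=M_{12}=0$~\cite{FGM}, which has been studied with recent data in Ref.~\cite{A1}. The range of $m_1$ is essentially the familiar one for vanishing $m_{ee}$~\cite{Vissani}, and Eq.~(\ref{cos}) reduces for $\zeta\to0$ to the known correlation in that texture. Here the two small entries come from the quark hierarchy. The additional condition $|N_{13}|=\kappa|F|$ is what favors a large $\theta_{23}$ and $\cos\delta_{CP}<0$.

\item Eqs.~(\ref{sol1})--(\ref{obs2}) also describe all solutions of Case (A), including those found in Ref.~\cite{HY}. We have not derived a rigorous range of $\delta_{CP}$ for that case.

\end{itemize}

In summary, we have reduced both relations in Eq.~(\ref{hyp}) to exact sum rules and solved them in closed form. The inverted hierarchy is excluded for every lightest mass and every flavor assignment. Contrary to Ref.~\cite{HY}, the up-type relation has a normal-hierarchy solution with all inputs inside their $2\sigma$ ranges. Its Dirac phase, $1.15\pi$, is close to the present best fit $1.19\pi$~\cite{Bari}. This branch needs $\kappa>0.317$ and hence a high scale, and its $m_{ee}$ is smaller than in the down-type branch by a factor of more than thirty.

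\begin{thebibliography}{99}
\bibitem{seesaw} P.~Minkowski, Phys.\ Lett.\ B {\bf 67}, 421 (1977); T.~Yanagida, Conf.\ Proc.\ C {\bf 7902131}, 95 (1979); M.~Gell-Mann, P.~Ramond and R.~Slansky, Conf.\ Proc.\ C {\bf 790927}, 315 (1979); R.~N.~Mohapatra and G.~Senjanovi\'c, Phys.\ Rev.\ Lett.\ {\bf 44}, 912 (1980).
\bibitem{HY} N.~Haba and T.~Yamada, ``Prediction on Neutrino Dirac and Majorana Phases and Absolute Mass Scale from the CKM Matrix,'' arXiv:1801.02904.
\bibitem{ABR} E.~Kh.~Akhmedov, G.~C.~Branco and M.~N.~Rebelo, ``Seesaw mechanism and structure of neutrino mass matrix,'' hep-ph/9911364.
\bibitem{AFS} E.~Kh.~Akhmedov, M.~Frigerio and A.~Yu.~Smirnov, ``Probing the seesaw mechanism with neutrino data and leptogenesis,'' JHEP {\bf 0309}, 021 (2003).
\bibitem{AHS} S.~Antusch, K.~Hinze and S.~Saad, ``Updated Running Quark and Lepton Parameters at Various Scales,'' arXiv:2510.01312, Sec.~2 (2024 PDG input).
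\bibitem{Bari} F.~Capozzi, E.~Lisi, F.~Marcone and A.~Marrone, ``Global analysis of neutrino oscillations and mass ordering in the light of JUNO,'' arXiv:2612.34662, Table~II. Similar ranges are given by I.~Esteban {\it et al.}, arXiv:2612.27390.
\bibitem{scaling} M.~Olechowski and S.~Pokorski, Phys.\ Lett.\ B {\bf 257}, 388 (1991); K.~S.~Babu and Q.~Shafi, Phys.\ Rev.\ D {\bf 47}, 5004 (1993).
\bibitem{tri} T.~K.~Kuo, G.-H.~Wu and S.~W.~Mansour, ``Mass hierarchies and the seesaw neutrino mixing,'' Phys.\ Rev.\ D {\bf 61}, 111301 (2000).
\bibitem{FGM} P.~H.~Frampton, S.~L.~Glashow and D.~Marfatia, Phys.\ Lett.\ B {\bf 536}, 79 (2002); Z.-z.~Xing, Phys.\ Lett.\ B {\bf 530}, 159 (2002).
\bibitem{A1} B.-Y.~Qu, Z.~Jiang and G.-J.~Ding, arXiv:2602.24214; P.~B.~Denton, J.~Gehrlein and H.~Truelson, arXiv:2606.05291; H.~Kitagawa, C.~Miyao, S.~Nishimura and H.~Otsuka, arXiv:2607.08384.
\bibitem{Vissani} F.~Vissani, JHEP {\bf 9906}, 022 (1999).
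\end{thebibliography}

\end{document}
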